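# Existence of Strongly Nonlinear Localized Traveling Waves in Binary Fluid Convection

Claude

*Autonomous unpublished manuscript*

Localized traveling waves (LTW's) of a binary mixture heated from below are constructed as exact solutions of the two-dimensional hydrodynamic field equations in an infinite layer between no-slip, impermeable plates. The construction applies at small Lewis number $L$, weak negative Soret coupling, and generic frequency and Prandtl number. The concentration Péclet number $P$ can take any sufficiently large value, so the rolls mix away the conductive concentration profile. The solutions are time periodic in a drifting frame and are invariant under a half-period shift combined with reflection at the midplane. Their drift velocity is given by a solvability condition. For large $P$ the envelope is one arch of a cosine, the reduced Rayleigh number obeys $r-1\propto L\ln P$, the wavelength grows towards the leading front, and the mean lateral concentration current has a closed form.

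## I. INTRODUCTION

In this paper we prove that the field equations of binary fluid convection have strongly nonlinear LTW solutions: drifting patches of traveling rolls with quiescent fluid on both sides.

Barten, Lücke, Kamps, and Schmitz [1] computed such states with finite differences in periodic boxes of length 20 and 40. They observed a spatio-temporal symmetry, a wavelength that increases towards the leading front, and a large-scale concentration current. They also stressed that the concentration Péclet number is large, so that an expansion about the oscillatory threshold cannot describe these states. Later computations reached stronger Soret coupling and longer LTW's [2], followed solution branches by continuation [3], and found stationary localized states [4].

Analytical work on LTW's has used model equations, such as the quintic Ginzburg-Landau equation [5] and its extension by a concentration mode [6]. Small pulses of Hocking-Stewartson type [7] can be treated by local bifurcation theory [8], but near threshold they leave the conductive concentration profile almost intact. Closest to our approach is the formal theory of Bensimon, Pumir, and Shraiman [9] for *extended* waves. They expand the flow about the onset of pure fluid convection and keep the concentration balance fully nonlinear. We take this idea from them. We know of no earlier existence proof for LTW's of the field equations.

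Section II describes the system, and section III states the result. Section IV determines the concentration field at large Péclet number. Section V constructs the envelope and its drift, and section VI turns it into an exact solution. Section VII lists the results and their limits.

## II. THE SYSTEM

In the units of [1], the equations on $x\in\mathbb R$, $0<z<1$ are

$$
\begin{aligned}
(\partial_t+\mathbf u\cdot\nabla)\mathbf u&=-\nabla p+\sigma\nabla^2\mathbf u+\sigma R(\delta T+\delta C)\mathbf e_z,\qquad \nabla\cdot\mathbf u=0,\\
(\partial_t+\mathbf u\cdot\nabla)\delta T&=\nabla^2\delta T,\qquad
(\partial_t+\mathbf u\cdot\nabla)\delta C=L\nabla^2(\delta C-\psi\,\delta T).
\end{aligned}\tag{2.1}
$$

Here $\sigma$ is the Prandtl number and $\psi$ the separation ratio. At the plates $\mathbf u=0$, $\delta T=\frac12-z$, and $\partial_z(\delta C-\psi\,\delta T)=0$. We write $r=R/R_c$, where $R_c$ is the pure fluid threshold.

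By an *LTW* we mean a strong solution with three properties:

1. Its deviation from conduction lies in $H^1$ of the strip at every time.
2. It is nonstationary and time periodic in a frame moving with some velocity $v_g$.
3. In that frame it is invariant under a half-period shift combined with $z\to1-z$ and a sign change of the vertical velocity, $\delta T$, and $\delta C$.

Put $T=Lt$, $\mathbf u=L\mathbf U$, $\delta T=\frac12-z+L\vartheta$, $\delta C=\psi(\delta T+\zeta)$, and $Y=(\mathbf U,\vartheta)$. Up to pressure gradients, which we omit from now on, (2.1) becomes

$$
LM(\partial_T+\mathbf U\cdot\nabla)Y+\mathcal BY=\big[(r+r\psi-1)\vartheta+r\psi\zeta/L\big]\mathbf e_z,\tag{2.2}
$$

$$
(\partial_T+\mathbf U\cdot\nabla-\nabla^2)\zeta=-\nabla^2\vartheta,\qquad \partial_z\zeta|_{z=0,1}=0.\tag{2.3}
$$

Here $MY=(\mathbf U/\sigma R_c,\vartheta)$ and $\mathcal BY=(-\nabla^2\mathbf U/R_c-\vartheta\mathbf e_z,\,-\nabla^2\vartheta-U_z)$.

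We use the classical linear theory of the pure fluid [10]. The operator $\mathcal B$ is self-adjoint and nonnegative on solenoidal fields. The neutral curve $r_0(K)$ is an analytic simple eigenvalue with a unique minimum,

$$
r_0(K)=1+\xi_0^2\big[(K-k)^2+r_3(K-k)^3+\dots\big],
$$

where $k=3.116$, $\xi_0^2=0.148$, and $R_c=1707.76$. The neutral mode is $e(K)=(iW'/K,W,\Theta)$, with

$$
\mathcal A\Theta=W,\qquad \mathcal A^2W=r_0R_cK^2\Theta,\qquad \mathcal A=K^2-\partial_z^2.
$$

Both $W$ and $\Theta$ are positive inside the layer and even about the midplane. Moreover $W''(0)>0$. Otherwise the maximum principle would give $\mathcal AW>0$, and Hopf's lemma would give $W'(0)>0$.

We normalize so that $N=\int W\Theta\,dz$ is independent of $K$ and $W(\frac12)=1$ at $K=k$. Unless indicated otherwise, $K=k$. Finally, let

$$
I(K)=\int\bar e\cdot Me\,dz,\qquad \tau_0=I(k)/N,\qquad \beta=I'(k)/I(k).
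$$

The letter $c$ denotes positive constants that may change from line to line.

## III. LOCALIZED TRAVELING WAVE STATES

### A. Existence

Let $\varphi=kx-\Omega T$, and let $\langle\cdot\rangle$ denote the average over $\varphi$ and $z$. For $a\in\mathbb C$, let $\mathbf U_a=(u_a,w_a)$ be the velocity part of $\mathrm{Re}(ae^{i\varphi}e)$. The concentration response to these rolls solves the cell problem

$$
\mathcal L_a\zeta_a=w_a,\qquad \mathcal L_a=-\Omega\partial_\varphi+\mathbf U_a\cdot\nabla-\nabla^2,\tag{3.1}
$$

with Neumann conditions and $\zeta_a(\varphi+\pi,1-z)=-\zeta_a(\varphi,z)$. Such functions have zero mean, so $\mathcal L_a$ is coercive and $\zeta_a$ is real analytic in $(a,\Omega)$.

With $\rho=|a|$, translation invariance allows us to write

$$
\langle\zeta_aWe^{-i\varphi}\rangle=G(\rho,\Omega)\,a,\qquad G=\frac{n+i\Omega m}{\rho^2}.
$$

For $a=\rho$ and $\Psi=k^{-1}W\sin\varphi$,

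$$
n=\rho\langle\Psi_x\zeta_\rho\rangle=\langle|\nabla\zeta_\rho|^2\rangle,\qquad \Omega m=-k\rho\langle\Psi\zeta_\rho\rangle.\tag{3.2}
$$

Lateral reflection gives $G(\rho,-\Omega)=\overline{G(\rho,\Omega)}$. Thus $n/\rho^2>0$ and $m/\rho^2$ are analytic, also at $\rho=0$ and $\Omega=0$. The envelope will solve

$$
a''+\lambda a=G(|a|,\Omega)\,a,\qquad \lambda=\mu+i\Omega\gamma.\tag{3.3}
$$

**Theorem.** *For each $\Omega_1>0$ there is a $P_0$ with the following property. Let $P\ge P_0$. For all but finitely many $\Omega\in(0,\Omega_1]$, there are $\mu,\gamma>0$ and an even, exponentially decaying solution of (3.3) with $a(0)=\max|a|=P$ that generates LTW's as follows.*

*For every $\sigma>0$ outside a countable set, which depends on $P$ and $\Omega$, and for every sufficiently small $L$, the equations (2.1) have an LTW with*

$$
r=1+\frac{\tau_0\mu}{\gamma}L+O(L^{3/2}),\quad
\psi=-\frac{N\tau_0}{2\gamma}L^2+O(L^{5/2}),\quad
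v_g=V_0L+O(L^{3/2}),
$$

*where $V_0$ is given by (5.6). With $\epsilon=(L\tau_0/\gamma)^{1/2}/\xi_0$ and $X=\epsilon(x-v_gt)$, its fields are*

$$
Y=\mathrm{Re}\big[a(X)e^{i\varphi}e\big]+O(\epsilon),\qquad \zeta=\zeta_{a(X)}+O(\epsilon).
$$

*These errors are measured in $H^1$ of a unit square, uniformly in its position and in time. As $P\to\infty$, uniformly in $\Omega$,*

$$
\mu\sim\frac{2\ln P}{P^2},\qquad \gamma\sim\frac{2}{k^2P^2},\qquad \frac{a(y/\sqrt\mu)}{P}\to\cos y\quad(|y|<\pi/2).\tag{3.4}
$$

### B. Structure

In this subsection $\simeq$ refers to the limit $L\to0$ followed by $P\to\infty$.

#### 1. Amplitude and width

Let $w_{\max}$ be the peak vertical velocity at midheight, and $\ell$ the full width of its envelope at half maximum. The theorem gives

$$
w_{\max}^2\simeq(LP)^2\simeq\frac{4|\psi|}{N\tau_0k^2},\qquad
r-1\simeq\tau_0k^2L\ln P,\qquad
\ell\simeq\frac{2\pi}{3}\frac{\xi_0}{\sqrt{r-1}}.\tag{3.5}
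$$

#### 2. Wavelength

By (3.3), $\mathcal J=\mathrm{Im}(\bar aa')$ obeys $\mathcal J'=\Omega(m-\gamma\rho^2)$. Lemma 1 below gives $m\to k^{-2}$, so $\mathcal J'=\Omega k^{-2}[1-2\cos^2y+o(1)]$. Hence the local wave number for $|y|<\pi/2$ is $k+\epsilon\mathcal J/\rho^2$, with

$$
\frac{\epsilon\mathcal J}{\rho^2}\simeq-\frac{\Omega\sqrt{r-1}}{2k^2\xi_0\ln P}\,\tan y.\tag{3.6}
$$

The wavelength increases in the direction of phase propagation, as observed in [1].

#### 3. Mean concentration current

Let $v_p=L\Omega/k$ be the phase velocity. By Lemma 1, the time-averaged lateral concentration current for $|y|<\pi/2$ is

$$
J_x\simeq\frac{\psi\,v_p\,W'(z)}{k^2\int_0^1W\,dz}\tag{3.7}
$$

in the $L^1$ sense in $z$. It is parallel to $v_p$ in the upper half of the layer and antiparallel in the lower half, again as in [1].

## IV. THE CONCENTRATION FIELD AT LARGE PÉCLET NUMBER

Take $a=\rho$, write $\varphi=kx$ and $v=\Omega/k$, and let $S=\Psi_x\partial_z-\Psi_z\partial_x$. The field $C=\frac12-z+\zeta_\rho$ solves

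$$
\rho SC-vC_x=\nabla^2C,\qquad C_z|_{z=0,1}=-1.\tag{4.1}
$$

Let $C_e$ and $C_o$ be its even and odd parts in $x$.

**Lemma 1.** *As $\rho\to\infty$, uniformly for bounded $\Omega$, we have $\|C\|_{H^1}\to0$, $n\to1$, $m\to k^{-2}$, and*

$$
\frac{\rho}{v}C_o\to-\frac{\operatorname{sgn}\Psi}{k^2\langle|\Psi|\rangle}\quad\text{in }L^1.
$$

The proof occupies this section. Estimating oscillations along streamlines is an idea taken from [11]. Here a weight is needed because the flow vanishes at the plates.

### A. Identities

Testing (4.1) with $C$ gives $E:=\langle|\nabla C|^2\rangle=-\langle C_z\rangle$. Using (3.2), and testing also with $\Psi$, we find

$$
n=1-E,\qquad \rho\langle C_o\nabla^2\Psi\rangle=vn.\tag{4.2}
$$

In particular $E\le1$. The two parts of $C$ satisfy

$$
(\rho S-\nabla^2)C_e=v\partial_xC_o,\qquad(\rho S-\nabla^2)C_o=v\partial_xC_e,
$$

and $C_o$ has zero normal derivative. The symmetry of $\zeta_\rho$ gives $C_e(\pi/k-x,1-z)=-C_e(x,z)$. Hence $C_e$ vanishes somewhere on each closed streamline $\Psi=h$ with small $h\ne0$.

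Energy estimates bound the $v$-derivatives of $C$ in $H^1$ independently of $\rho$, and $C_o$ is odd in $v$. Thus $C_o/v$ is uniformly Lipschitz in $v$, and it suffices to treat $|v|\ge\rho^{-2}$.

Fix a small $\delta>0$. In this section $\lesssim$ hides a factor $c_\delta\rho^{c\delta}$ with an absolute constant in the exponent. Set

$$
d=z(1-z),\quad d_0=\rho^{-1/3},\quad b=\frac{d^2}{d^3+d_0^3},\quad h_1=\rho^{-1/2+\delta},\quad Z=\{|\Psi|<h_1\}.
$$

Then $b\le1/d$, $b\le\rho d^2$, and $|b'|\le cb/d$. Since $W$ is comparable to $d^2$, near the plates every function $f$ obeys

$$
|\sin kx|\,|f_x|\le c\,(|Sf|/d+d\,|f_z|).\tag{4.3}
$$

### B. Estimates along streamlines

#### 1. A weighted energy inequality

If $(\pm\rho S-\nabla^2)f=F$ and $\chi=\chi(\Psi)$, then

$$
\rho\int\chi^2b|Sf|^2\le c\int\Big(\chi^2+\frac b\rho|\nabla\chi|^2\Big)|\nabla f|^2+\frac c\rho\int\chi^2bF^2.\tag{4.4}
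$$

To see this, multiply by $\chi^2b\,Sf$ and integrate by parts. There are no boundary terms. Writing $S=s_i\partial_i$, the Laplacian contributes

$$
-\int Sf\,\nabla(\chi^2b)\cdot\nabla f-\int\chi^2b\,(\partial_js_i)\,\partial_if\,\partial_jf+\frac12\int\chi^2(Sb)|\nabla f|^2.
$$

Here $Sb$ is bounded. All $\partial_js_i$ are $O(d)$ except $\partial_zs_x=O(|\sin kx|)$, for which we use (4.3). Young's inequality and $b\le\rho d^2$ now give (4.4).

Let $t'$ be the travel time along streamlines, so that $dx\,dz=dh\,dt'$. Consider an arc with small $|h|$ on which $d\ge cd_0$. Where $|\cos kx|\ge\frac12$ we have $dt'\le c|dz|/d^2$, and elsewhere $dt'\le c|dx|/d$. Therefore

$$
\int\frac{dt'}b\le c\int d\;dt'\le c\ln\rho,\qquad(\operatorname{osc}f)^2\le c\ln\rho\int b|Sf|^2dt'.\tag{4.5}
$$

For small $|h|\ge d_0^2$ this applies to the whole streamline.

#### 2. The roll cores

Let $E(h)=\int_{\Psi>h}|\nabla C|^2$. On $\{\Psi>h\}$, test (4.1) with $C$ minus one of its boundary values. This gives

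$$
E(h)\le c\,|E'(h)|^{1/2}\operatorname{osc}_hC+c\,(\operatorname{osc}_hC)^2.
$$

For $h\ge\rho^{-1/2}$, use (4.4) with a cutoff rising between $h$ and $2h$. Since $|\nabla\Psi|\le cd$, (4.5) yields $\int_{2h}^{4h}(\operatorname{osc}C)^2\le c\rho^{-1}E(h)\ln\rho$. Averaging over $(2h,4h)$ gives

$$
E(4h)\le\rho^{-\delta/3}E(h)\qquad(\rho^{-1/2+\delta/2}\le h\le h_1)
$$

for large $\rho$. The number of possible iterations grows like $\ln\rho$, so $E(h_1/2)$ is smaller than every power of $1/\rho$.

The Poincaré constant of the core grows at most polynomially in $\rho$. Hence, outside $Z$ and up to $L^2$ errors smaller than every power,

$$
C_e=0,\qquad C_o=c_*\operatorname{sgn}\Psi\tag{4.6}
$$

for some real number $c_*$.

#### 3. The boundary layer

Put $\mathcal E[f]=\int(|\nabla f|^2+\rho b|Sf|^2)$. If $f$ is odd in $x$, or if $f=C_e$, then

$$
\int_Z(d+d_0)f^2\lesssim\frac{\mathcal E[f]}\rho,\qquad \sup_{d\le d_0}\int f^2dx\lesssim d_0\,\mathcal E[f].\tag{4.7}
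$$

To prove this, choose $z_1\in(\frac13,\frac23)$ with $\int f_x^2(x,z_1)\,dx\le3\mathcal E$. Then $\int_{Z\cap\{z=z_1\}}f^2dx\lesssim\mathcal E/\rho$. For odd $f$ this is Poincaré's inequality on intervals of length $O(h_1)$. For $C_e$, use $|C_e|\le\operatorname{osc}C_e$ and (4.5) where $|\Psi|\ge d_0^2$, and Poincaré's inequality on the remainder.

Each point of $Z$ with $d\ge d_0$ is joined to $z=z_1$ by a streamline arc with $d\ge d_0$. So (4.5) gives $\int_{Z\cap\{d\ge d_0\}}d\,f^2\lesssim\mathcal E/\rho$. Finally, at heights with $d\le d_0$,

$$
\int f^2dx\le\frac c{d_0}\int_{d_0<d<2d_0}f^2+cd_0\int|\nabla f|^2.
$$

This proves (4.7).

### C. Concentration contrast between the rolls

#### 1. The even part

By (4.4), $\mathcal E[C_e]\le cE$. Since $E$ is the difference of the plate averages of $C_e$, (4.7) gives $E\lesssim(d_0E)^{1/2}$. Thus $E\lesssim\rho^{-1/3}$, which proves the first two assertions of the lemma. It also gives

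$$
\int(d+d_0)C_e^2\lesssim\rho^{-4/3},\qquad\sup_{d\le d_0}\int C_e^2dx\lesssim\rho^{-2/3},\qquad\|C_e\|_2\lesssim\rho^{-1/2}.\tag{4.8}
$$

Since $\|\nabla C_o\|_2\le|v|\|C_e\|_2$, we also have $\int_{\rm plates}C^2\lesssim\rho^{-2/3}$. Testing (4.1) with $\hat C=(|C|-\rho^{-2/9})_+\operatorname{sgn}C$ gives

$$
\|\nabla\hat C\|_2^2\le\int_{\rm plates}|\hat C|\le\rho^{2/9}\int_{\rm plates}C^2\lesssim\rho^{-4/9}.
$$

Sobolev's inequality then yields

$$
\|C_e\|_{L^{1/\delta}}\lesssim\rho^{-2/9}.\tag{4.9}
$$

#### 2. The odd part

Let $f$ be the odd Neumann solution of $(-\rho S-\nabla^2)f=\mathbf 1_Z\operatorname{sgn}C_o$. By (4.4) and (4.7),

$$
\mathcal E[f]\lesssim\|\nabla f\|_2^2+\rho^{-1},\qquad\|\nabla f\|_2^2\le\int_Z|f|\lesssim(\mathcal E[f]/\rho)^{1/2}.
$$

Hence $\mathcal E[f]\lesssim1/\rho$. By duality,

$$
\int_Z|C_o|=-v\int f_xC_e.
$$

Both $f_x$ and $C_e$ are $\lesssim\rho^{-1/2}$ in $L^2$. Put $\varpi=\rho^{1/45}$ and split the domain into three regions. In each, one of the two bounds improves.

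(i) Where $d\ge\varpi d_0$ or $d\le d_0/\varpi$, (4.8) improves the bound on $C_e$ by $\varpi^{-1/2}$.

(ii) Between these heights, the set $|\sin kx|\le\varpi^3d_0$ has area $O(\varpi^4d_0^2)$. There (4.9) bounds the $L^2$ norm of $C_e$ by $\rho^{-5/9}\varpi^2=\rho^{-1/2}\varpi^{-1/2}$.

(iii) On the rest, (4.3) gives $f_x^2\le c\varpi^{-2}(\rho b|Sf|^2+f_z^2)$.

Consequently $\int_Z|C_o|\lesssim|v|\rho^{-1-1/90}$. Take $\delta$ small. Since $|Z|\to0$, (4.6) shows that

$$
\|C_o-c_*\operatorname{sgn}\Psi\|_1=o(|v|/\rho)+o(|c_*|).
$$

Insert this into (4.2). Because $\int W''dz=0$, we have $\langle\operatorname{sgn}\Psi\,\nabla^2\Psi\rangle=-k^2\langle|\Psi|\rangle$. Therefore $\rho c_*/v\to-1/(k^2\langle|\Psi|\rangle)$, and (3.2) gives $m\to k^{-2}$. ∎

## V. PULSES OF THE ENVELOPE EQUATION

### A. Shape

We first regard $\lambda=\mu+i\lambda_i$ in (3.3) as a free complex unknown and allow $|\Omega|\le\Omega_2:=\Omega_1+1$. Call an even $H^2$ solution with $a(0)=P$ *admissible* if $\{|a|>P/2\}$ is an interval and

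$$
\ln P\le\mu P^2\le3\ln P,\qquad|\lambda_i|P^2\le\Omega_2.\tag{5.1}
$$

Integrating $\mathcal J'=\Omega m-\lambda_i\rho^2$ gives

$$
\lambda_i=\Omega\gamma,\qquad \gamma:=\int m\,dX\Big/\int\rho^2dX.
$$

This defines $\gamma$ at $\Omega=0$ as well.

**Lemma 2.** *For large $P$, admissible solutions satisfy (3.4) uniformly and have $\rho'>0$ on $X<0$. At fixed $P$ they form a compact, relatively open subset of the solution set.*

*Proof.* In the variable $y=\sqrt\mu X$, the function $\hat a=a/P$ obeys $\hat a_{yy}+\hat a=O(1/\ln P)$ while $|\hat a|$ stays above a fixed positive number. Thus $\hat a\to\cos y$ in $C^2$ on compact subsets of $(-\pi/2,\pi/2)$.

Since $\mu<\mathrm{Re}\,G(0,\Omega)$, the zero solution is hyperbolic, and $\rho'>0$ near $-\infty$. As long as $\rho'>0$,

$$
\rho'^2+\mu\rho^2=\Phi(\rho)+2\int_0^\rho\frac{\mathcal J^2}{\rho^3}d\rho,\qquad
\Phi=2\int_0^\rho\frac n\rho\,d\rho,\qquad
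\frac{d\mathcal J}{d\rho}=\frac{\Omega m-\lambda_i\rho^2}{\rho'}.\tag{5.2}
$$

Lemma 1 gives $\Phi\sim2\ln\rho$. For $3\le\rho\le P/2$, (5.1) gives $\mu\rho^2\le0.8\ln\rho$. On bounded intervals $\Phi\ge c\rho^2$. Hence

$$
\rho'^2\ge\Phi-\mu\rho^2\ge c\ln(1+\rho^2)\qquad(\rho\le P/2).\tag{5.3}
$$

So $\rho$ increases until it reaches $P/2$, which by admissibility happens at $y=-\pi/3+o(1)$.

Equations (5.2) and (5.3) imply $|\mathcal J|\le c\rho^2(1+\rho)^{-1}[\ln(2+\rho)]^{-1/2}$. The integral of $\mathcal J^2/\rho^3$ is therefore $O(\ln\ln P)$. Evaluating (5.2) at $\rho=P/2$ gives $\mu P^2\sim2\ln P$.

For fixed small $\delta$, (5.3) shows that the region $\rho<\delta P$ contributes $O(\delta/\sqrt\mu)$ to $\int|m|\,dX$ and to $P^{-2}\int\rho^2dX$. Thus $\int m\,dX\sim\pi/(k^2\sqrt\mu)$ and $\int\rho^2dX\sim\pi P^2/(2\sqrt\mu)$. This proves (3.4).

The inequalities (5.1) are now strict and the level $P/2$ is crossed transversally, which gives openness. The bound (5.3) gives uniform exponential tails and hence compactness. ∎

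### B. Continuation in the frequency

Let $\mathcal M_0$ be the real linearization of $a''+\lambda a-Ga$ in $a$. It is a relatively compact perturbation of an invertible operator with constant coefficients, so it is Fredholm of index zero. We call a pulse *regular* if

$$
(A,\delta\lambda)\mapsto(\mathcal M_0A+\delta\lambda\,a,\ A(0))
$$

is invertible on even functions.

At $\Omega=0$ an admissible pulse has $\lambda_i=0$, is real, and has $\mu=\Phi(P)/P^2$. It is therefore unique. It exists because $\Phi-\mu\rho^2>0$ on $(0,P)$ with a simple zero at $P$. This follows from (5.3) and from $(\Phi/\rho^2)'=2(n-\Phi)/\rho^3<0$ at large $\rho$.

This pulse is regular. For a kernel element, testing the imaginary part with $a$ gives $\delta\lambda_i=0$. Testing the real part with $a'$ on $X<0$ gives $\delta\mu=0$. Then $A(0)=A'(0)=0$ forces $A=0$.

We now use the analytic continuation theorem of Dancer, Buffoni, and Toland [12]. It concerns a real-analytic equation with one parameter on an open set. Its linearizations must be Fredholm of index zero, and its solutions in bounded closed subsets must form compact sets. An arc of regular solutions then extends to a curve with these properties:

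- It is locally analytically parametrized, and its nonregular points are isolated.
- It either leaves every bounded closed subset or is a closed loop.
- It revisits a regular point only after a full turn of a loop.

By Lemma 2 this applies to the admissible pulses with $|\Omega|<\Omega_2$. A loop would cross $\Omega=0$ exactly once per turn, and transversally, which is impossible. Hence the curve passes through every $\Omega\in(0,\Omega_1]$ within a compact arc, which contains only finitely many nonregular points.

### C. Drift velocity

The solutions of $\mathcal M_0A=0$ that decay at $+\infty$ form a real plane, spanned by $ia$ and $a'$. On odd functions the kernel is therefore spanned by $a'$. The adjoint kernel, for the product $(f,g)=\mathrm{Re}\int\bar fg\,dX$, is spanned by one odd function $a^\dagger$.

Set $L\tau_0=\xi_0^2\epsilon^2\gamma$, and replace $r,\psi$ by unknowns $\tilde\mu,s$:

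$$
r(1+\psi)=1+\xi_0^2\epsilon^2\tilde\mu,\qquad r\psi=-\tfrac12N\xi_0^2\epsilon^2Ls.
$$

With $X=\epsilon(x-VT)$, we add to (2.2) an artificial force of strength $\eta$, to be removed in section VI:

$$
\frac\gamma{\tau_0}M(\partial_T+\mathbf U\cdot\nabla)Y+\frac{\mathcal BY}{\xi_0^2\epsilon^2}
=\Big[\tilde\mu\vartheta-\frac N2s\zeta+\eta\,\Theta\,\mathrm{Re}(a^\dagger e^{i\varphi})\Big]\mathbf e_z.\tag{5.4}
$$

We expand in functions of $(X,\varphi,z)$:

$$
Y=\mathrm{Re}\big[e^{i\varphi}e(k-i\epsilon\partial_X)(a+\epsilon a_1)\big]+O(\epsilon^2),\qquad\zeta=\zeta_a+\epsilon\zeta_1,
$$

with $(\tilde\mu,s,\eta)=(\mu,1,0)+\epsilon(\mu_1,s_1,\eta_1)$. Here $e(k-i\epsilon\partial_X)$ stands for its Taylor expansion.

Let $\tilde{\mathbf U}$ be the velocity part of $\mathrm{Re}(-ia'e^{i\varphi}\partial_Ke)$. Apart from the linear response to $a_1$, (2.3) gives

$$
\mathcal L_a\zeta_1=V\partial_X\zeta_a+F_0,\qquad F_0=(2k\partial_\varphi-u_a)\partial_X\zeta_a+\tilde U_z-\tilde{\mathbf U}\cdot\nabla\zeta_a.
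$$

Now project the first harmonic of (5.4) onto $e(K)$. The term $\mathbf U\cdot\nabla Y$ has no first harmonic below order $\epsilon^2$. Order one gives (3.3), and order $\epsilon$ gives

$$
\mathcal M_0a_1+\mu_1a-s_1Ga+\eta_1a^\dagger=-V(\gamma a'-f_1)-\Omega\gamma\beta a'-f_0,\tag{5.5}
$$

where

$$
\begin{aligned}
f_1&=\langle We^{-i\varphi}\mathcal L_a^{-1}\partial_X\zeta_a\rangle,\\
f_0&=-ir_3a'''+i\partial_X\langle\zeta_a\,\partial_KW\,e^{-i\varphi}\rangle-\langle We^{-i\varphi}\mathcal L_a^{-1}F_0\rangle.
\end{aligned}
$$

For a regular pulse with $\Omega>0$, the left side of (5.5) is invertible in $(a_1,\mu_1,s_1,\eta_1)$ under the conditions $a_1(0)=0$ and $(a',a_1)=0$. For the odd part this follows from the choice of $a^\dagger$. For the even part, $Ga=\lambda a+\frac12\mathcal M_0(Xa')$. This reduces the claim to regularity with $\delta\lambda=\mu_1-s_1\lambda$, and $\mathrm{Im}\,\lambda\ne0$.

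Let $D=(a^\dagger,\gamma a'-f_1)$. Then $\eta_1$ is affine in $V$ with slope $-D/\|a^\dagger\|^2$. If $D\ne0$, it vanishes at

$$
V_0=-\frac{\Omega\gamma\beta\,(a^\dagger,a')+(a^\dagger,f_0)}{D}.\tag{5.6}
$$

**Lemma 3.** *For large $P$, the numbers $D$ and $(a^\dagger,a')$ vanish at only finitely many points of the arc of section V.B.*

*Proof.* Locally $a^\dagger$ can be chosen analytic along the curve. It therefore suffices to show that both numbers are nonzero at $\Omega=0$. There $\mathcal M_0$ is self-adjoint, so $a^\dagger=\rho'$ and $(a^\dagger,a')>0$.

Let $Q(\rho)=\langle\zeta_\rho\zeta_{-\rho}\rangle$, where $\zeta_{-\rho}$ is $\zeta_\rho$ shifted by half a wavelength. Since $\mathcal L_\rho^*=\mathcal L_{-\rho}$, we have $\mathrm{Re}f_1=-\rho'Q'(\rho)/2\rho$. Also $Q(0)=0$, and Lemma 1 gives $Q\to\langle(z-\frac12)^2\rangle=\frac1{12}$.

On $X<0$, regard $\kappa=\rho'/\rho$ as a function of $\rho$. Then $\kappa=(\kappa_\infty^2-\mu)^{1/2}$ with $\kappa_\infty^2=\Phi/\rho^2$. Extend $\kappa$ by zero for $\rho>P$. Integration by parts gives

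$$
D=\gamma\int_{\mathbb R}\rho'^2dX-\int_0^\infty Q\,d\kappa.
$$

By (3.4) and (5.2), the first term is $(\pi/k^2+o(1))\sqrt\mu$.

Fix a large $\rho_1$. On $[0,\rho_1]$ the difference $\kappa_\infty-\kappa$ has size and variation $O(\mu)$. Beyond $\rho_1$ it rises monotonically to $\sqrt\mu$ at $\rho=P$, and then falls monotonically to zero. Therefore

$$
\Big|\int Q\,d(\kappa_\infty-\kappa)\Big|\le O(\mu)+2\sqrt\mu\,\sup_{\rho\ge\rho_1}\big|Q-\tfrac1{12}\big|.
$$

Since $\rho_1$ is arbitrary, $D=D_\infty+(\pi/k^2+o(1))\sqrt\mu$ with $D_\infty$ independent of $P$. This is nonzero for all large $P$, whether or not $D_\infty$ vanishes. ∎

From now on we fix a regular pulse with $0<\Omega\le\Omega_1$ at which both numbers are nonzero. This excludes finitely many $\Omega$.

### D. Dependence on the Prandtl number

**Lemma 4.** *$V_0$ is strictly monotonic in $\sigma$.*

*Proof.* In (5.6) only $\beta$ depends on $\sigma$. In this proof, products and norms are those of $L^2(0,1)$, $q=K^2$, and $\mathcal A$ carries Dirichlet conditions. We have

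$$
I=I_1+\frac{I_2}{\sigma R_c},\qquad I_1=\|\mathcal A^{-1}W\|^2,\qquad I_2=\frac{(W,\mathcal AW)}q.
$$

It suffices to show that $\partial_q(I_2/I_1)\neq0$ at $K=k$. This ratio does not depend on the normalization. We take $\|W\|=1$ at $K=k$, and choose $\dot W=q\partial_qW$ orthogonal to $\mathcal A^{-1}W$.

Let $\alpha_j=q+j^2\pi^2$ and $\varrho=R_cq$. Then

$$
9.70\le q\le9.72,\qquad\varrho\le16610,\qquad19.56\le\alpha_1\le19.6,\qquad\alpha_3\ge98.5.
$$

From $\|\mathcal AW\|^2=\varrho(W,\mathcal A^{-1}W)\le\varrho/\alpha_1$ we get $\|\mathcal AW\|\le29.2$. Since $W$ is even, at least $0.94$ of $\|W\|^2$ lies in the mode $\sin\pi z$. Hence

$$
\|\mathcal A^{-1}W\|\ge0.049,\qquad 2q\frac{(W,\mathcal A^{-3}W)}{(W,\mathcal A^{-2}W)}\ge0.98.
$$

By the min-max principle, the second even eigenvalue of the clamped problem is at least its stress-free value $\alpha_3^3$. So $(\dot W,\mathcal A^{-1}\dot W)\le\alpha_3^{-3}\|\mathcal A\dot W\|^2$, and by interpolation $\|\dot W\|\le\|\mathcal A\dot W\|/\alpha_3$.

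Differentiate the eigenvalue problem, use $r_0'(k)=0$, and test with $\dot W$:

$$
\|\mathcal A\dot W\|^2-\varrho(\dot W,\mathcal A^{-1}\dot W)=-2q(\mathcal AW,\dot W)-\varrho q(\mathcal A^{-2}W,\dot W).
$$

It follows that

$$
\|\mathcal A\dot W\|\le\frac{2q\|\mathcal AW\|/\alpha_3+\varrho q(\alpha_1\alpha_3)^{-3/2}}{1-\varrho/\alpha_3^3}\le8.
$$

Thus $\|\dot W\|\le0.082$ and $\|\mathcal A^{-1}\dot W\|\le0.002$. Finally,

$$
\begin{aligned}
q\partial_q\ln\frac{I_2}{I_1}
&=\frac{q+2(\dot W,\mathcal AW)}{(W,\mathcal AW)}-1+2q\frac{(W,\mathcal A^{-3}W)}{(W,\mathcal A^{-2}W)}-2\frac{(\mathcal A^{-1}\dot W,\mathcal A^{-1}W)}{\|\mathcal A^{-1}W\|^2}\\
&\ge0.168-1+0.98-0.082>0.\qquad∎
\end{aligned}
$$

### E. Absence of resonances

A time-periodic solution contains all harmonics of its comoving frequency $\nu=\Omega-kV$. These must not resonate with the pulse. For a time-dependent perturbation $A$ of the envelope, define

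$$
\begin{gathered}
\mathcal MA=-\gamma\partial_TA+A''+\lambda A-\langle\tilde\zeta We^{-i\varphi}\rangle,\\
(\partial_T+\mathcal L_a)\tilde\zeta=w_A-\mathbf U_A\cdot\nabla\zeta_a,
\end{gathered}\tag{5.7}
$$

with $\partial_T$ taken at fixed $X$ and $\varphi$. The ansatz $A=A_+e^{\Lambda T}+\overline{A_-e^{\Lambda T}}$ gives an operator $\mathcal M(\Lambda)$ on $(A_+,A_-)$. It is analytic near $\mathrm{Re}\,\Lambda\ge0$. Its concentration term is uniformly bounded in that half-plane, so it is invertible there for large $|\Lambda|$.

**Lemma 5.** *For large $P$, $\mathcal M(\Lambda)$ is invertible at all but countably many imaginary $\Lambda$.*

*Proof.* At $X=\pm\infty$ the concentration term is multiplication by $g(\Lambda\mp i\Omega)$. Expanding $W$ in cosines gives

$$
g(l)=\sum_{j\ge0}\frac{g_j}{l+\alpha_j},\qquad\alpha_j=k^2+j^2\pi^2,\quad g_j\ge0,\quad g_0>0.
$$

Thus $\mathcal M(\Lambda)$ is Fredholm of index zero unless $\gamma l+g(l)\in(-\infty,\mu]$ for one of $l=\Lambda\mp i\Omega$.

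In the right half-plane this condition requires $\mathrm{Re}\,l\le\mu/\gamma=O(\ln P)$. Real $l$ is then impossible, since $g(l)\ge c/\ln P>\mu$. Nonreal $l$ must satisfy

$$
\sum_j\frac{g_j}{|l+\alpha_j|^2}=\gamma.
$$

The sum decreases strictly in $|\mathrm{Im}\,l|$, and at $|\mathrm{Im}\,l|=\Omega_1$ it exceeds $c/\ln^2P>\gamma$. So $|\mathrm{Im}\,l|=\omega_*(\mathrm{Re}\,l)$ for a continuous function $\omega_*>\Omega_1$.

The exceptional $\Lambda$ therefore lie on the four disjoint graphs $\pm\omega_*\pm\Omega$ over $[0,\mu/\gamma]$. Their complement in the closed half-plane is connected and contains large real $\Lambda$. By the analytic Fredholm theorem, the noninvertible points are isolated in this complement. ∎

By Lemmas 4 and 5, for all but countably many $\sigma$ the following holds at $V=V_0$:

$$
\nu\ne0,\qquad\mathcal M(2ij\nu)\text{ is invertible for }j=1,2,\dots\tag{5.8}
$$

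We fix such a $\sigma$. Condition (5.8) persists for $V$ near $V_0$.

## VI. LTW SOLUTIONS OF THE FIELD EQUATIONS

We solve (2.3) and (5.4) by separating the wave numbers near $\pm k$ from the rest, as is done for gap solitons [13]. The concentration equation is not a small perturbation, and we invert it by an energy estimate. All constants below are independent of $\epsilon$ and of $V$ near $V_0$.

### A. Function spaces

Let $\xi=x-VT$ and $\tau=\nu T$, so that $\varphi=k\xi-\tau$ and $\partial_T=\nu\partial_\tau-V\partial_\xi$. We consider fields that are $2\pi$-periodic in $\tau$ and have the symmetry of section II. The equations preserve this class.

Let $B$ be $\tau_0\xi_0^{-2}M^{-1}\mathcal B$, projected onto solenoidal fields. It is self-adjoint and nonnegative for the weight $M$, and $1+B$ controls the $H^2$ norm. Its lowest eigenvalue near $K=k$ is $(K-k)^2+O(|K-k|^3)$, and likewise near $-k$. The rest of its spectrum is bounded away from zero. Define

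$$
\|f\|^2=\epsilon\iiint|f|^2d\xi\,dz\,d\tau,\qquad
\|f\|_*=\|\partial_\tau f\|+\sum_{j\le2}\|\nabla^jf\|,
$$

$$
\|Y\|_\epsilon=\|\partial_\tau Y\|+\|(1+\epsilon^{-2}B)Y\|.
$$

Then $\|Y\|_*\le c\|Y\|_\epsilon$.

We also have $\|Y\|_{L^2_\tau L^\infty}\le c\|Y\|_\epsilon$. For the critical branch this follows from the Cauchy-Schwarz inequality and $\int[1+\epsilon^{-2}(K-k)^2]^{-2}dK=O(\epsilon)$. For the rest it follows from $H^2\subset L^\infty$. Since $\|f\|_*$ controls $\epsilon^{1/2}\|f\|_{L^\infty_\tau H^1}$, we obtain

$$
\|\mathbf U\cdot\nabla f\|\le c\|Y\|_\epsilon\|f\|_*.\tag{6.1}
$$

### B. Approximate solution

For each $V$, solve (5.5) and complete the expansion of section V.C by terms $\epsilon^2Y_2+\epsilon^3Y_3$. We represent the velocity by a stream function that vanishes with its normal derivative at both plates.

The harmonics $e^{ij\varphi}$ with $j\ne\pm1$, including $j=0$, can be solved for because $\mathcal B$ is invertible at wave number $jk$. For $j=\pm1$ the solvability conditions are (3.3) and (5.5). The result is a smooth, symmetric, exponentially localized pair $(Y^{\rm ap},\zeta^{\rm ap})$. It satisfies the boundary conditions and incompressibility exactly, and its residual is $O(\epsilon^2)$ in $\|\cdot\|$.

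### C. Linearized problem

#### 1. Concentration

We claim that the Neumann problem $(\partial_T+\mathbf U^{\rm ap}\cdot\nabla-\nabla^2)\zeta=F$ is uniquely solvable, with

$$
\|\zeta\|_*\le c\|F\|.\tag{6.2}
$$

Testing with $\zeta$ gives $\|\nabla\zeta\|^2\le\|F\|\|\zeta\|$. The lateral volume flux vanishes, so the vertical mean $\bar\zeta$ obeys

$$
(\partial_T-\partial_\xi^2)\bar\zeta=\bar F-\partial_\xi\overline{U^{\rm ap}_x(\zeta-\bar\zeta)}.
$$

By the symmetry, $\bar\zeta$ contains only odd harmonics $e^{ij\tau}$. Since $\nu\ne0$, their symbols satisfy $|K^2+i(j\nu-VK)|\ge c(1+K^2)$.

Together with the vertical Poincaré inequality, this gives $\|\zeta\|\le c(\|F\|+\|\nabla\zeta\|)$. Hence $\|\zeta\|+\|\nabla\zeta\|\le c\|F\|$. The identity

$$
\|(\partial_T-\nabla^2)\zeta\|^2=\|\partial_T\zeta\|^2+\|\nabla^2\zeta\|^2
$$

completes (6.2). Solvability follows by the method of continuity, starting from zero velocity.

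#### 2. Noncritical modes

Linearize (2.3) and (5.4) at the approximate solution, with unknown corrections to $Y,\zeta,\tilde\mu,s,\eta$. Eliminate $\zeta$ by (6.2). The operator acting on $Y$ is then

$$
\gamma\partial_T+\epsilon^{-2}B-\mathcal K,\qquad\|\mathcal KY\|\le c\|(1+B)Y\|.
$$

Let $\Pi$ project onto the critical branch with $\big||K|-k\big|\le\epsilon^{1/2}$. On the complement $B\ge c\epsilon$. Since $\partial_T$ is skew and commutes with $B$,

$$
\|Y_\perp\|_\epsilon+\epsilon^{-1}\|(1+B)Y_\perp\|\le c\|(\gamma\partial_T+\epsilon^{-2}B)Y_\perp\|.
$$

Thus $Y_\perp$ can be eliminated, and this changes the operator on $\Pi Y$ by $O(\epsilon)$.

#### 3. Critical modes

The part $\Pi Y$ is described by an amplitude $A(X,\tau)$ with $X$-wave numbers at most $\epsilon^{-1/2}$ in modulus. By the symmetry, $A$ is $\pi$-periodic in $\tau$. The norm $\|\Pi Y\|_\epsilon$ is uniformly equivalent to

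$$
|||A|||=\|A\|_{L^2_\tau H^2_X}+\|\partial_\tau A\|_{L^2},
$$

and $\Pi Y=\mathrm{Re}(Ae^{i\varphi}e)+O(\epsilon)|||A|||$, including two spatial derivatives. On the $\tau$-mean $A_0$ we impose $A_0(0)=0$ and $(a',A_0)=0$.

We use two facts about a function $F(X,\varphi,z,\tau)$ evaluated at $X=\epsilon\xi$, $\varphi=k\xi-\tau$:

(i) Its norm $\|\cdot\|$ is bounded by its $L^2(H^1_\varphi)$ norm, by Sobolev's inequality in $\varphi$.

(ii) A harmonic $F_je^{ij\varphi}$ with $j\ne1$ contributes at most $c\epsilon\|\partial_XF_j\|_{L^2}/|j-1|$ to the band near $K=k$.

Let $\tilde\zeta$ solve the cell equation in (5.7) with $\partial_T=\nu\partial_\tau$. Energy estimates bound $\tilde\zeta$ and its cell gradient by $c|||A|||$, after up to two $X$-derivatives and any fixed number of $\varphi$-derivatives. By (i), $\tilde\zeta$ solves the exact linearized concentration equation with residual $O(\epsilon)|||A|||$. By (6.2), it equals the exact response to the same accuracy.

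The linearization of $\mathbf U\cdot\nabla Y$ has only the harmonics $0,\pm2$ at leading order, so it contributes $O(\epsilon)|||A|||$ by (ii). Replacing $\epsilon^{-2}B$ by $-\partial_X^2$ costs $O(\epsilon^{1/2})|||A|||$. Up to sign and an error $O(\epsilon^{1/2})$, the reduced operator is therefore the band restriction of

$$
(A,\delta\mu,\delta s,\delta\eta)\mapsto\mathcal MA+\delta\mu\,a-\delta s\,Ga+\delta\eta\,a^\dagger.\tag{6.3}
$$

The operator (6.3) has a bounded inverse. On $\tau$-independent functions it is the left side of (5.5). On the other harmonics it is invertible by (5.8), and for high harmonics $-\gamma\nu\partial_\tau+\partial_X^2$ dominates.

The band restriction preserves this. The invertible operator $-\gamma\nu\partial_\tau+\partial_X^2-1$ commutes with the cutoff. The remainder of (6.3) is bounded into $L^2_\tau H^2_X$, so cutting it off changes it by $O(\epsilon)$.

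Hence the full linearization has an inverse bounded uniformly in $\epsilon$, with $Y$ measured in $\|\cdot\|_\epsilon$ and $\zeta$ in $\|\cdot\|_*$.

### D. Proof of the theorem

The nonlinear terms are bilinear and, by (6.1), uniformly bounded. The contraction principle gives an exact solution of (2.3) and (5.4) within $O(\epsilon^2)$ of the approximate one. It depends continuously on $V$, and

$$
\eta=-\epsilon D\,\|a^\dagger\|_{L^2}^{-2}\,(V-V_0)+O(\epsilon^2).
$$

Since $D\ne0$, the intermediate value theorem gives a $V=V_0+O(\epsilon)$ at which $\eta=0$. At this $V$ we have a solution of (2.1), with $v_g=LV$.

The correction is $O(\epsilon^{3/2})$ in $L^\infty_\tau H^1$, which gives the stated error bounds. The solution is localized, periodic, and symmetric by construction. It is nonstationary in the drifting frame because $\nu\ne0$. The formulas for $r$ and $\psi$ follow from $\tilde\mu=\mu+O(\epsilon)$ and $s=1+O(\epsilon)$, and (3.4) is Lemma 2. ∎

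## VII. CONCLUSION

*Existence.* — The field equations with realistic plates have LTW solutions on the infinite line at arbitrarily large concentration Péclet number. No mode truncation or expansion in the Péclet number is involved. The symmetry observed in [1] holds exactly for these solutions. It also enters the proof, where it removes the conserved concentration mode.

*Structure.* — Equations (3.5)–(3.7) give the amplitude, Rayleigh number, width, wavelength variation, and mean concentration current in closed form for large $P$. The signs of the last two agree with the simulations of [1].

*Limits of the result.* — The required smallness of $L$ depends on $P$, $\Omega$, and $\sigma$, and is not quantified. The theorem therefore does not certify the particular states computed in [1] at $L=0.01$, which are narrower than ours. The drift is determined by (5.6), but we have not evaluated its sign or its ratio to the phase velocity. We make no claim of stability.
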